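\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
\def\Lip{\mathrm{Lip}_c}
\def\dist{\operatorname{dist}}
\def\lc{\lesssim}
\def\gc{\gtrsim}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\av#1{\langle #1\rangle}

\begin{document}

\title[Weights for the maximal Calder\'on commutator]{A characterization of the weights for the maximal higher order Calder\'on commutator}
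\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights $w$ for which the maximal $n$-th order Calder\'on commutator on $\R^d$, $d\geq2$, with a nondegenerate kernel maps $L^{q_1}(w)\times\cdots\times L^{q_n}(w)\times L^p(w)$ to $L^r(w)$, or to $L^{r,\infty}(w)$. All exponents $1\le q_i,p\le\infty$ with $r<\infty$ are allowed, and nothing is assumed about $w$ in advance. In particular we find the optimal Muckenhoupt class and all admissible power weights. This enlarges the class of weights in a theorem of Lai, corrects its range of exponents, and shows that its Lorentz endpoint cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Lai19}, Lai gave sufficient conditions on a weight for multilinear bounds of the maximal Calder\'on commutator in dimensions $d\geq 2$. Here we find conditions that are both necessary and sufficient. We begin with the operator and its history.

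Fix an integer $n\geq1$, and let $K$ be a kernel on $\R^d\setminus\{0\}$ such that, for some $0<\delta\le1$,
\begin{gather}
|K(x)|\lc|x|^{-d},\label{e:size}\\
\int_{a<|x|<b}K(x)(x/|x|)^\alpha dx=0\quad(0<a<b<\infty,\ \alpha\in\Z_+^d,\ |\alpha|=n),\label{e:canc}\\
|K(x-y)-K(x)|\lc|y|^\delta|x|^{-d-\delta}\quad(|x|>2|y|).\label{e:reg}
\end{gather}
The truncated commutators are
\[
\C_\eps[\nabla A_1,\dots,\nabla A_n,f](x)=\int_{|x-y|\geq\eps}K(x-y)\Big(\prod_{i=1}^n\frac{A_i(x)-A_i(y)}{|x-y|}\Big)f(y)dy.
\]
We abbreviate this to $\C_\eps[\nabla\vec A,f]$ and put $\C_*[\nabla\vec A,f]=\sup_{\eps>0}|\C_\eps[\nabla\vec A,f]|$. Let
\begin{equation}\label{e:exp}
1\le q_1,\dots,q_n,p\le\infty,\qquad \frac1r=\frac1p+\sum_{i=1}^n\frac1{q_i}>0.
\end{equation}
We study the inequalities
\begin{align}
\|\C_*[\nabla\vec A,f]\|_{L^r(w)}&\lc\Big(\prod_{i=1}^n\|\nabla A_i\|_{L^{q_i}(w)}\Big)\|f\|_{L^p(w)},\label{e:strong}\\
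\|\C_*[\nabla\vec A,f]\|_{L^{r,\infty}(w)}&\lc\Big(\prod_{i=1}^n\|\nabla A_i\|_{L^{q_i}(w)}\Big)\|f\|_{L^p(w)}.\label{e:weak}
\end{align}
They are understood for bounded compactly supported $f$ and for $A_i\in\Lip$, the space of real compactly supported Lipschitz functions.

These operators originate with A. P. Calder\'on \cite{Cal65}, and C. P. Calder\'on \cite{CCal75} obtained estimates with $r<1$. For $d=1$, weighted multilinear bounds were proved by Duong, Gong, Grafakos, Li and Yan \cite{DGGLY09}, by Grafakos, Liu and Yang \cite{GLY11}, and in quantitative form by Chen and Hu \cite{CH18}. For $d\geq2$, Lai treated the unweighted commutator in \cite{Lai17}. In \cite[Theorem 1.1]{Lai19} he stated \eqref{e:strong} for $r>d/(d+n)$, $p,q_i>1$ and
\begin{equation}\label{e:lai}
w\in\A_p\cap\bigcap_{i=1}^n\A_{\max\{q_i/d,1\}},
\end{equation}
where $\A_p$ is the Muckenhoupt class. He also stated weak type endpoint bounds, with the Lorentz space $L^{d,1}(w)$ when $q_i=d$. The recent papers of Chen and Wang \cite{CW26} and of Lai and Xu \cite{LX26} allow rough kernels, but they concern Lipschitz symbols, that is, $q_i=\infty$. We know of no improvement of \eqref{e:lai} for $d\geq2$.

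Besides $\A_p$, our characterization involves two conditions. The first is a Lusin type property of the weighted Sobolev space.

\begin{definition}
Let $1\le q<\infty$. We write $w\in\LL_q$ if, for all $A\in\Lip$ and $\lam>0$, there is a measurable set $G$ such that
\[
w(G)\le C\lam^{-q}\|\nabla A\|_{L^q(w)}^q,\qquad |A(x)-A(y)|\le\lam|x-y|\quad(x,y\notin G),
\]
with $C$ independent of $A$ and $\lam$. The class $\LL_\infty$ consists of all weights.
\end{definition}

A doubling weight that supports a $(1,q)$-Poincar\'e inequality belongs to $\LL_q$, by the pointwise inequality \cite[Theorem 3.2]{HK00} and the weak type maximal theorem. In particular $\A_q\subset\LL_q$.

The second condition involves only the masses of cubes. Let $\D_m(Q)$ be the family of the $2^{md}$ dyadic subcubes of $Q$ of generation $m$. For a doubling weight put
\[
\Delta_m=\sup_Q\max_{R\in\D_m(Q)}\frac{w(Q)}{w(R)},\qquad \Gamma_m(t)=\sup_Q\Gamma_m(t;Q),
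\]
where
\[
\Gamma_m(t;Q)=
\begin{cases}
2^{-md}\Big(\sum_{R\in\D_m(Q)}\big(\frac{w(Q)}{w(R)}\big)^{\frac t{1-t}}\Big)^{1-t},&0\le t<1,\\[4pt]
2^{-md}\max_{R\in\D_m(Q)}\big(\frac{w(Q)}{w(R)}\big)^t,&t\geq1.
\end{cases}
\]
Both sequences are submultiplicative (Lemma \ref{l:index}), so we may define
\[
D=\lim_{m\to\infty}\frac{\log_2\Delta_m}m\geq d,\qquad\gamma(t)=\lim_{m\to\infty}\frac{\log_2\Gamma_m(t)}m.
\]

\begin{definition}
For $I\subset\{1,\dots,n\}$ let $t_I=\frac1p+\sum_{i\in I}\frac1{q_i}$. We call $I$ \emph{subcritical} if $\gamma(t_I)<|I|$, or if $I=\emptyset$ and $p>1$. We call $I$ \emph{critical} if $t_I\geq1$ and $\Gamma_m(t_I)\approx2^{m|I|}$ uniformly in $m\geq0$.
\end{definition}

Necessary conditions require a lower bound for $K$. As in \cite[Chapter V]{Ste93}, we assume that there is a unit vector $e$ with
\begin{equation}\label{e:nondeg}
|K(se)|\gc|s|^{-d}\qquad(s\in\R\setminus\{0\}).
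\end{equation}
Examples are $K(x)=|x|^{-d}$ for odd $n$ and $K(x)=x_1|x|^{-d-1}$ for even $n$.

\begin{theorem}\label{t:main}
Let $d\geq2$, and assume \eqref{e:size}--\eqref{e:exp} and \eqref{e:nondeg}. Let $w$ be any weight, and put $\mathcal W=\A_p\cap\bigcap_{i=1}^n\LL_{q_i}$.

{\rm(i).} Inequality \eqref{e:strong} holds if and only if $w\in\mathcal W$, all $q_i>1$, and every $I\subset\{1,\dots,n\}$ is subcritical.

{\rm(ii).} Inequality \eqref{e:weak} holds if and only if $w\in\mathcal W$, every $I$ is subcritical or critical, and at most one $I$ is critical.

{\rm(iii).} Suppose that $w\in\mathcal W$, every $I$ is subcritical or critical, and at least two are critical. Then some $q_i$ equal $D$, and \eqref{e:weak} holds once $L^{q_i}(w)$ is replaced by $L^{D,1}(w)$ for all such $i$. It fails if any one of these spaces is enlarged to $L^{D,s}(w)$ with $s>1$.

The positive assertions do not require \eqref{e:nondeg}.
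\end{theorem}

For the usual weights the conditions can be expressed through the function
\[
\Psi(\theta)=\frac\theta p+\sum_{i=1}^n\Big(\frac\theta{q_i}-\frac1d\Big)_+.
\]

\begin{corollary}\label{c:main}
Keep the assumptions of Theorem \ref{t:main}.

{\rm(i).} Let $1\le\theta<\infty$. Inequality \eqref{e:strong} holds for every $w\in\A_\theta$ if and only if all $q_i>1$, $\Psi(1)<1$, $\theta\le\min_iq_i$ and $\Psi(\theta)\le1$.

{\rm(ii).} Let $w=|x|^\alpha$ with $\alpha>-d$, so that $D=d+\alpha_+$. Inequality \eqref{e:strong} holds if and only if all $q_i>1$ and $\Psi(D/d)<1$. Inequality \eqref{e:weak} holds if and only if either $\Psi(D/d)<1$, or
\[
\Psi(D/d)=1,\qquad q_i\neq D\text{ for all }i,\qquad\alpha\le\#\{i:q_i<D\}.
\]
For every $w\in\A_1$ the ranges are the same as for $\alpha=0$.
\end{corollary}

\begin{remark}\label{r:main}
\begin{enumerate}[(i).]
\item Suppose that \eqref{e:strong} holds for $w=1$ and that $\min q_i<dp$. Then the largest class in Corollary \ref{c:main}(i) strictly contains \eqref{e:lai}. For $n=1$ and $p=q_1=2$ it is $\A_{1+1/d}$ instead of $\A_1$. For $n=1$ and $p=\infty$ it is $\A_{q_1}$ instead of $\A_{\max\{q_1/d,1\}}$. In the latter case the admissible powers are $-d<\alpha<(d+1)q_1-d$, which goes beyond $\A_{q_1}$.

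\item When $q_i<d<q_j$ for some $i,j$, the range stated in \cite[Theorem 1.1]{Lai19} and \cite[Theorem 1.1]{Lai17} is too large. The condition $r\geq d/(d+n)$ has to be replaced by $\Psi(1)\le1$. For example, let $w=1$, $d=n=2$, $q_1=\infty$ and $q_2=p=6/5$, so that $r=3/5>1/2$. Take a cube $R$ of side $\rho$ in the unit cube $Q$, and let $A_1=\dist(\cdot,(3Q)^c)$, $A_2=\dist(\cdot,R^c)$, $f=\chi_R$. By \eqref{e:lower} below, the left side of \eqref{e:weak} is $\gc\rho^3$, while the right side is $\approx\rho^{10/3}$. What fails in \cite{Lai19} is the inequality $q\geq1$ in Step 13 of the proof of Proposition 3.6.

\item Lai asked in \cite[Remark 1.3]{Lai17} whether $L^{d,1}$ can be replaced by $L^{d,1+\eps}$ when $p=1$ and all $q_i=d$. Theorem \ref{t:main}(iii) shows that it cannot. The example is evaluated off the support of $f$, so it applies to the principal value operator too. On the other hand, no Lorentz space is needed if $w\in\A_1$ and $\Psi(1)<1$.

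\item The condition $w\in\LL_{q_i}$ follows from $w\in\A_p$ if $p\le q_i$. In general it cannot be omitted; see Subsection \ref{s:cor}. We do not describe $\LL_q$ itself in terms of masses of cubes.
\end{enumerate}
\end{remark}

For sufficiency we control $\C_*$ by positive maximal operators. To do so we apply, on each cube, the Lipschitz extension and Whitney decomposition argument of \cite{CCal75,Lai17,Lai19}. The Mary Weiss maximal function used there is replaced by the pointwise gradients of Haj\l asz \cite{Haj96}. The positive operators are then estimated by induction on $I$. The conditions that arise are multilinear relatives of the balance condition of Chanillo and Wheeden \cite{ChW85}. Two self-improving properties of $\LL_q$ allow us to work without a Poincar\'e inequality.

Section \ref{s:lemmas} contains these two properties and the other auxiliary results. Theorem \ref{t:main} is proved in Section \ref{s:proof}: sufficiency in Subsections \ref{s:basic}--\ref{s:weak}, and necessity in Subsection \ref{s:nec}. Corollary \ref{c:main} is derived in Subsection \ref{s:cor}.

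\medskip
\textbf{Notation}. A weight is locally integrable and positive almost everywhere. Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the side length, and $\D(Q)=\bigcup_{m\geq0}\D_m(Q)$. The symbols $\|\cdot\|_s$ and $\|\cdot\|_{s,u}$ always refer to $L^s(w)$ and $L^{s,u}(w)$, with $L^{\infty,\infty}=L^\infty$. We write
\[
\av h_Q=\frac1{|Q|}\int_Qh,\qquad\av h^w_{s,Q}=w(Q)^{-1/s}\|h\chi_Q\|_s,\qquad M^w_sh(x)=\sup_{Q\ni x}\av h^w_{s,Q},
\]
and $M$ is the Hardy--Littlewood maximal operator. Implicit constants may depend on $d,n,K,w$ and the exponents.

\section{Some Preliminary Lemmas}\label{s:lemmas}

We use the following standard facts (see \cite{Gra249,Ste93}). For $1\le\theta<\infty$, $w\in\A_\theta$ is equivalent to $\av{|h|}_Q\lc\av h^w_{\theta,Q}$. If $\theta>1$, it implies $w\in\A_{\theta'}$ for some $\theta'<\theta$. For $w\in\A_\infty$ and $E\subset Q$, each of $|E|/|Q|$ and $w(E)/w(Q)$ is bounded by a constant times a positive power of the other. If $w$ is doubling, then $(1+c)w(Q)\le w(2Q)\le\Delta_1w(Q)$ for some $c>0$. In that case $M_s^w$ maps $L^s(w)$ to $L^{s,\infty}(w)$, and it is bounded on $L^u(w)$ and $L^{u,\infty}(w)$ for $u>s$.

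\begin{lemma}\label{l:index}
Let $w$ be doubling.

{\rm(i).} For $t>0$, $\Gamma_m(t;Q)$ is the maximum of $\av{h^t}_Q$ over all $h\geq0$ that are constant on each cube of $\D_m(Q)$ and satisfy $\av h^w_{1,Q}=1$.

{\rm(ii).} $\Delta_{m+l}\le\Delta_m\Delta_l$ and $\Gamma_{m+l}(t;Q)\le\Gamma_m(t;Q)\Gamma_l(t)$. Hence $\Gamma_m(t)\geq2^{m\gamma(t)}$.

{\rm(iii).} $\gamma(t)\geq(Dt-d)_+$, and $\gamma(t+s)\le\gamma(t)+Ds$ for $s\geq0$.

{\rm(iv).} If $w\in\A_\theta$, then $\Delta_m\lc2^{md\theta}$ and $\gamma(t)\le d(\theta t-1)_+$.
\end{lemma}

\begin{proof}
Put $x_R=h|_R\,w(R)/w(Q)$. Then $\sum x_R=1$ and $\av{h^t}_Q=2^{-md}\sum x_R^t(w(Q)/w(R))^t$. So (i) follows from H\"older's inequality for $t<1$ and from convexity for $t\geq1$. Equivalently, $\Gamma_m(t;Q)$ is the best constant in $\av h_Q\le C\av h^w_{1/t,Q}$ for such step functions. Applying this first in each $R\in\D_m(Q)$ and then in $Q$ gives the second inequality in (ii). The first is clear, and the last is Fekete's lemma.

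For (iii), test with $h=1$ and with $h$ supported on one cube, and note that always $h\le\Delta_m$. Finally, the $\A_\theta$ inequality gives $\Delta_m\lc2^{md\theta}$, and $\Gamma_m(t)\lc1$ for $t\le1/\theta$. Now (iv) follows from (iii).
\end{proof}

\begin{lemma}\label{l:crit}
Let $w\in\A_p$, and put
\[
\sigma(I)=Dt_I-|I|=\frac Dp+\sum_{i\in I}\Big(\frac D{q_i}-1\Big),\qquad J=\{i:q_i<D\}.
\]
If $I$ is subcritical, then $\sigma(I)<d$. If $I$ is critical, then $\sigma(I)=d$ and $\Delta_m\approx2^{mD}$. If every set is of one of these two kinds and some set is critical, then the critical sets are exactly those with $J\subset I\subset J\cup\{i:q_i=D\}$.
\end{lemma}

\begin{proof}
For $I\ne\emptyset$ the first claim follows from Lemma \ref{l:index}(iii). For $I=\emptyset$ and $p>1$, use Lemma \ref{l:index}(iv) with some $\theta<p$. The second claim is immediate from the definition. Under the last hypothesis the critical sets are therefore the maximizers of $\sigma$.
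\end{proof}

A measurable $g:\R^d\to[0,\infty]$ is a \emph{Haj\l asz gradient} of $A$ if
\[
|A(x)-A(y)|\le|x-y|(g(x)+g(y))\quad\text{for all }x\neq y.
\]
For $h\geq0$ we define, using true infima,
\[
h^{Q,m}=\sum_{R\in\D_m(Q)}\big(\inf_Rh\big)\chi_R,\qquad P_Qh=\sum_{m\geq0}2^{-m}h^{Q,m}.
\]
For $s,t>0$, the definition of $\Delta_m$ and Lemma \ref{l:index}(i) give
\begin{equation}\label{e:step}
h^{Q,m}\le\Delta_m^{1/s}\av h^w_{s,Q},\qquad\av{h^{Q,m}}_Q\le\Gamma_m(t)\av h^w_{1/t,Q}.
\end{equation}

\begin{lemma}\label{l:chain}
If $g$ is a Haj\l asz gradient of a continuous function $A$, then
\[
|A(y)-A(x)|\lc\ell(Q)\big(g(x)+P_Qg(y)\big)\qquad(x,y\in Q).
\]
\end{lemma}

\begin{proof}
Let $R_m\in\D_m(Q)$ contain $y$, and pick $x_m\in R_m$ with $g(x_m)\le\inf_{R_m}g+\eta$. Since $x_m\to y$, we may add up the increments of $A$ along $x,x_0,x_1,\dots$. Then let $\eta\to0$.
\end{proof}

The next proof uses the averaging of Lipschitz extensions introduced by Keith and Zhong \cite{KZ08}.

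\begin{lemma}\label{l:self}
Let $w\in\LL_q$, $1\le q\le\infty$. Every $A\in\Lip$ has a Haj\l asz gradient $g$ with $\|g\|_{q,\infty}\lc\|\nabla A\|_q$. If $1<q<\infty$, then also
\[
\|g\|_q\lc\|\nabla A\|_q,\qquad\|g\|_{q,1}\lc\|\nabla A\|_{q,1}.
\]
\end{lemma}

\begin{proof}
For $q=\infty$ take $g$ constant. Let $q<\infty$. For $k\in\Z$, let $\mu_k$ be the infimum of $w(G)$ over all measurable $G$ outside which $A$ is $2^k$-Lipschitz. Then $\mu_k\le w(\operatorname{supp}A)$, and $\mu_k=0$ for large $k$. Choose such a set $G_k'$ with $w(G_k')\le2\mu_k$. If $\mu_k=0$, continuity allows us to take $G_k'=\emptyset$. We may assume that $G_k'$ is bounded, by intersecting it with the $2^{-k}\sup|A|$-neighbourhood of $\operatorname{supp}A$. Put
\[
G_k=\bigcup_{j\geq k}G_j',\qquad g=\sup_k2^{k+1}\chi_{G_k}.
\]
If $|A(x)-A(y)|>2^k|x-y|$, then $x$ or $y$ lies in $G_k$. So $g$ is a Haj\l asz gradient. The weak bound follows from $\{g>2^k\}=G_k$ and $w(G_k)\le2\sum_{j\geq k}\mu_j$.

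Now let $q>1$. Let $A^k\in\Lip$ be a $2^k$-Lipschitz extension of $A|_{G_k^c}$. For an integer $N\geq2$ put
\[
h_k=\frac1N\sum_{j=1}^NA^{k-j},\qquad v_k=\frac1N\sum_{j=1}^NA^{k+7+j}-h_k.
\]
Then $h_k$ is $2^{k-1}$-Lipschitz, and $A=h_k+v_k$ outside $G_{k+8}$. Applying $\LL_q$ to $v_k$ with $\lam=2^{k-1}$ gives
\begin{equation}\label{e:rec}
\mu_k\le w(G_{k+8})+C2^{-kq}\|\nabla v_k\|_q^q.
\end{equation}
Since $\nabla A^j=\nabla A$ almost everywhere outside $G_j$,
\[
|\nabla v_k|\le|\nabla A|\chi_{G_{k-N}\setminus G_{k+N+7}}+\frac1N\sum_{j=k-N}^{k+N+7}2^j\chi_{G_j}.
\]
At each point the last sum is at most twice its largest term. With $e_j=\int_{G_j\setminus G_{j+1}}|\nabla A|^qw$, we get
\begin{equation}\label{e:vk}
\|\nabla v_k\|_q^q\le C\sum_{j=k-N}^{k+N+7}\big(e_j+N^{-q}2^{jq}w(G_j)\big).
\end{equation}

Fix $l\in\Z$. Put $\omega_k=2^{-|k-l|/N}$ and $\Sigma=\sum_k\omega_k2^{kq}w(G_k)$, which is finite. For $k\le j$ we have $\omega_k2^{kq}\le2^{-(j-k)/2}\omega_j2^{jq}$. Hence \eqref{e:rec} and \eqref{e:vk} yield
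\[
\Sigma\le7\sum_k\omega_k2^{kq}\mu_k\le\frac7{16}\Sigma+CN^{1-q}\Sigma+CN\sum_k\omega_ke_k,
\]
with $C$ independent of $N$ and $l$. Fix $N$ so large that the first two terms can be absorbed. Since $|\nabla A|\le2^{k+1}$ almost everywhere outside $G_{k+1}$,
\[
e_k\le\eta^q2^{kq}w(G_k)+2^{(k+1)q}w(\{|\nabla A|>\eta2^k\})\qquad(\eta>0).
\]
For a small fixed $\eta$ we can absorb once more. This gives
\[
2^{lq}w(G_l)\le\Sigma\lc\sum_k2^{-|k-l|/N}2^{kq}w(\{|\nabla A|>\eta2^k\}).
\]
Summing in $l$ proves the $L^q$ bound. Taking $q$-th roots before summing proves the $L^{q,1}$ bound.
\end{proof}

For $q=1$ we use a boxing inequality instead. Such inequalities go back to Gustin \cite{Gus60}, and they are known under a $(1,1)$-Poincar\'e inequality \cite{KKST08}. We need one under the global hypothesis $\LL_1$.

\begin{lemma}\label{l:box}
Let $w\in\LL_1$ be doubling, and let $u\geq0$ be a Lipschitz function vanishing outside $Q$. Then there is $h\geq0$ with $u\le\ell(Q)P_Qh$ and $\|h\|_1\lc\|\nabla u\|_1$.
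\end{lemma}

\begin{proof}
Let $E_s=\{u>s\}$ and $\pi_s(V)=\frac d{ds}\int_{V\cap\{u\le s\}}|\nabla u|w$. For almost every $s>0$ this derivative exists for $V=\R^d$ and for all cubes $V$ with rational centre and side. We claim that for such $s$ the set $E_s$ is covered by a family $\mathcal R_s\subset\D(Q)$ with
\begin{equation}\label{e:box}
\sum_{R\in\mathcal R_s}\frac{w(R)}{\ell(R)}\lc\pi_s(\R^d).
\end{equation}

Let $m$ be a large integer and $\eta=(2\Delta_1\Delta_m)^{-1}$. For each rational $x\in E_s$, take the largest cube $B$ with centre $x$ and side in $2^\Z$ such that $w(E_s\cap B)\geq\eta w(B)$. It exists, and $\ell(B)\le C_m\ell(Q)$, because $E_s$ is open and $w(B)\le w(Q)/\eta$. These cubes cover $E_s$. By maximality,
\begin{equation}\label{e:small}
w(E_s\cap2B)\le\eta\Delta_1w(B)\le\tfrac12w(R)\qquad(R\in\D_m(B)).
\end{equation}
Let $\phi$ be a cutoff with $\chi_B\le\phi\le\chi_{2B}$ and $|\nabla\phi|\lc1/\ell(B)$. For $\tau>0$, apply $\LL_1$ to $v=\phi\min\{1,(u-s)_+/\tau\}$ with $\lam=2^m/(2\sqrt d\,\ell(B))$. For each $R\in\D_m(B)$, the resulting set $G$ must contain $R\setminus E_s$, where $v=0$, or $R\cap E_{s+\tau}$, where $v=1$. By \eqref{e:small} it follows that $w(G)\geq w(B\cap E_{s+\tau})$. Estimating $\|\nabla v\|_1$ by \eqref{e:small} and letting $\tau\to0$, we obtain
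\[
2^m\frac{\eta w(B)}{\ell(B)}\le C\pi_s(2B)+C\frac{\eta w(B)}{\ell(B)},
\]
with $C$ independent of $m$. Fix $m$ with $2^m\geq2C$. Then $w(B)/\ell(B)\lc\pi_s(2B)$.

By Vitali's lemma there is a subfamily for which the cubes $2B$ are disjoint and the cubes $10B$ cover $E_s$. Each $10B\cap Q$ is covered by boundedly many cubes of $\D(Q)$ with side comparable to $\ell(B)$. Since $\sum\pi_s(2B)\le\pi_s(\R^d)$, this proves \eqref{e:box}.

For each $j\in\Z$, choose a level $s_j\in(2^{j-1},2^j)$ as above with
\[
2^{j-1}\pi_{s_j}(\R^d)\le\int_{\{2^{j-1}<u\le2^j\}}|\nabla u|w.
\]
Put $h=\sum_j2^{j+1}\sum_{R\in\mathcal R_{s_j}}\ell(R)^{-1}\chi_R$. Then $\|h\|_1\lc\|\nabla u\|_1$. If $2^j<u(y)\le2^{j+1}$, then $y$ lies in some $R\in\mathcal R_{s_j}$, and $\ell(Q)P_Qh(y)\geq\ell(R)\inf_Rh\geq u(y)$.
\end{proof}

The cancellation of $K$ enters only through the following known result. It follows from the $L^2$ theorem of Christ and Journ\'e \cite{CJ87} and Calder\'on--Zygmund theory, and it is not affected by Remark \ref{r:main}(ii).

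\begin{lemma}[see {\cite[Proposition 3.1]{Lai19}}]\label{l:cj}
Assume \eqref{e:size}--\eqref{e:reg}. If each $A_i$ is $a_i$-Lipschitz on $\R^d$, then
\[
\lam\,|\{\C_*[\nabla\vec A,f]>\lam\}|\lc a_1\cdots a_n\int|f|dx\qquad(\lam>0).
\]
\end{lemma}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{A basic estimate by positive operators}\label{s:basic}

For $I\subset\{1,\dots,n\}$ define
\[
\NN_I(x)=\sup_{\rho>0}\rho^{-d-|I|}\int_{|x-y|<\rho}\Big(\prod_{i\in I}|A_i(x)-A_i(y)|\Big)|f(y)|dy.
\]

\begin{prop}\label{p:basic}
Let $w\in\A_\infty$, and let $g_i\in L^{q_i,\infty}(w)$ be a Haj\l asz gradient of $A_i$. Then
\[
\|\C_*[\nabla\vec A,f]\|_r\lc\sum_I\|\NN_I\|_{1/t_I}\prod_{i\notin I}\|g_i\|_{q_i}.
\]
The same inequality holds with every norm replaced by the corresponding weak norm.
\end{prop}

\begin{proof}
Fix $0<\eta<r$, and put
\[
F=\C_*[\nabla\vec A,f],\qquad\Theta=\sum_IM^w_\eta\NN_I\prod_{i\notin I}M^w_\eta g_i.
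\]
By H\"older's inequality and the maximal theorem, it suffices to bound the norm of $F$ by that of $\Theta$. We first show that, for $0<\kappa<1/2$, every cube $Q$ has a subset $E_Q$ with
\begin{equation}\label{e:osc}
w(Q\setminus E_Q)\le\kappa w(Q),\qquad|F(x)-F(z)|\le C_\kappa\inf_Q\Theta\quad(x,z\in E_Q).
\end{equation}

\subsubsection*{Step 1: Exceptional set}
Let $a_i=C'_\kappa\av{g_i}^w_{\eta,Q}$ and $b_I=C'_\kappa\av{\NN_I}^w_{\eta,Q}$. If $C'_\kappa$ is large, Chebyshev's inequality gives a compact set $E\subset Q$ with $w(Q\setminus E)\le\kappa w(Q)/2$ on which all $g_i\le a_i$ and all $\NN_I\le b_I$. Put
\[
\beta=\sum_Ib_I\prod_{i\notin I}a_i\le C_\kappa\inf_Q\Theta.
\]
For $z\in E$, $\rho>0$ and every $I$, expanding the product gives
\begin{equation}\label{e:ball}
\Big(\prod_{i\notin I}a_i\Big)\int_{|y-z|<\rho}\prod_{i\in I}\big(|A_i(y)-A_i(z)|+a_i\rho\big)|f(y)|dy\le\rho^{d+|I|}\beta.
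\end{equation}
Let $B$ be the ball of radius $10\sqrt d\,\ell(Q)$ concentric with $Q$. Write $f_1=f\chi_B$ and $f_2=f-f_1$.

\subsubsection*{Step 2: Estimate related to $f_2$}
Let $\mathfrak K(x,y)$ be the kernel of the commutator. Let $x,z\in E$ and $y\notin B$, and put $\Pi(y)=\prod_i\big(a_i+|A_i(y)-A_i(z)|/|y-z|\big)$. Since $|A_i(x)-A_i(z)|\le2a_i|x-z|$, conditions \eqref{e:size} and \eqref{e:reg} give
\[
|\mathfrak K(x,y)|+|\mathfrak K(z,y)|\lc\frac{\Pi(y)}{|y-z|^d},\qquad
|\mathfrak K(x,y)-\mathfrak K(z,y)|\lc\frac{\ell(Q)^\delta\Pi(y)}{|y-z|^{d+\delta}}.
\]
Outside $B$, the regions $|x-y|\geq\eps$ and $|z-y|\geq\eps$ differ only where $\eps/2\le|y-z|\le2\eps$. Using \eqref{e:ball} on dyadic annuli about $z$, we conclude that
\begin{equation}\label{e:far}
\big|\C_*[\nabla\vec A,f_2](x)-\C_*[\nabla\vec A,f_2](z)\big|\lc\beta.
\end{equation}

\subsubsection*{Step 3: Estimate related to $f_1$}
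Let $\tilde A_i$ be a $2a_i$-Lipschitz extension of $A_i|_E$, and let $U_i=A_i-\tilde A_i$. For $x\in E$ we have $A_i(x)-A_i(y)=\tilde A_i(x)-\tilde A_i(y)-U_i(y)$. Hence
\begin{align*}
\C_*[\nabla\vec A,f_1](x)\le{}&\C_*[\nabla\tilde A_1,\dots,\nabla\tilde A_n,f_1](x)\\
&+C\sum_{I\neq\emptyset}\Big(\prod_{i\notin I}a_i\Big)\int_{B\setminus E}\frac{\prod_{i\in I}|U_i(y)|}{|x-y|^{d+|I|}}|f(y)|dy.
\end{align*}
Let $W$ run through the Whitney cubes of $E^c$ that meet $B$, so that $\sum|W|\lc|Q|$. Choose $z_W\in E$ at distance $\approx\ell(W)$ from $W$. On $W$ we have $|U_i|\le|A_i-A_i(z_W)|+Ca_i\ell(W)$. By \eqref{e:ball} at $z_W$, the last sum is at most $C\beta\,\mathcal I(x)$, where
\[
\mathcal I(x)=\sum_W\Big(\frac{\ell(W)}{\dist(x,W)}\Big)^{d+1},\qquad\int_E\mathcal I\,dx\lc\sum_W|W|\lc|Q|.
\]
Also $a_1\cdots a_n\int_B|f|\lc\beta|Q|$ by \eqref{e:ball}. Lemma \ref{l:cj} and Chebyshev's inequality now give
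\[
|\{x\in E:\C_*[\nabla\vec A,f_1](x)>T\beta\}|\lc|Q|/T\qquad(T>0).
\]
Since $w\in\A_\infty$, this set has $w$-measure at most $\kappa w(Q)/2$ when $T=T(\kappa)$ is large. Remove it from $E$ to obtain $E_Q$. Together with \eqref{e:far}, this proves \eqref{e:osc}.

\subsubsection*{Step 4: Good-$\lam$ inequality}
We argue in the manner of Str\"omberg \cite{Str79}. The set $\{F>\lam\}$ is bounded, because $F(x)=O(|x|^{-d})$ at infinity. Up to a null set it is covered by the maximal dyadic cubes $Q$ with $w(Q\cap\{F>\lam\})>w(Q)/(2\Delta_1)$. By maximality $w(Q\cap\{F>\lam\})\le w(Q)/2$, so $F\le\lam$ at some point of $E_Q$. Thus either $C_\kappa\Theta>\lam$ on $Q$, or $F\le2\lam$ on $E_Q$. With $\rho=2\Delta_1\kappa$, we obtain
\[
w(\{F>2\lam\})\le w(\{C_\kappa\Theta>\lam\})+\rho\,w(\{F>\lam\}).
\]
Choose $\kappa$ so that $\rho\max\{\Delta_1,2^r\}\le1/2$. For fixed $\lam$, the decay of $F$ gives $w(\{F>2^{-j}\lam\})=O(\Delta_1^j)$. Iteration therefore yields
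\[
w(\{F>\lam\})\le\sum_{j\geq0}\rho^jw(\{C_\kappa\Theta>2^{-j-1}\lam\}).
\]
Hence $\|F\|_r\lc\|\Theta\|_r$ and $\|F\|_{r,\infty}\lc\|\Theta\|_{r,\infty}$.
\end{proof}

\subsection{Case: all sets are subcritical and all $q_i>1$}\label{s:strong}

Given functions $h_i\geq0$, put
\[
\Lambda_I(Q)=\Big\langle|f|\prod_{i\in I}P_Qh_i\Big\rangle_Q.
\]
The following proposition allows $q_i=1$.

\begin{prop}\label{p:sub}
Let $w\in\A_p$, and suppose that every subset of $I$ is subcritical. Then there is a function $H_I$ such that
\[
\Lambda_I(Q)\lc\inf_QH_I\quad\text{for all }Q,\qquad\|H_I\|_{1/t_I}\lc\|f\|_p\prod_{i\in I}\|h_i\|_{q_i}.
\]
\end{prop}

\begin{proof}
We use induction on $|I|$. Since $p>1$, we may take $H_\emptyset=Mf$. For $I\neq\emptyset$, expand $\prod_{i\in I}P_Qh_i$ as a sum over generations $(m_i)_{i\in I}$, and select an index $j$ for which $m=m_j$ is smallest. On $R\in\D_m(Q)$ we have $\sum_{l\geq m}2^{-l}h_i^{Q,l}=2^{-m}P_Rh_i$. Therefore
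\[
\Lambda_I(Q)\le\sum_{j\in I}\sum_{m\geq0}2^{-m(d+|I|)}\sum_{R\in\D_m(Q)}\big(\inf_Rh_j\big)\Lambda_{I\setminus\{j\}}(R).
\]
Put $\Phi_j=h_jH_{I\setminus\{j\}}$. The induction hypothesis gives
\begin{equation}\label{e:ind}
\Lambda_I(Q)\lc\sum_{j\in I}\sum_{m\geq0}2^{-m|I|}\av{\Phi_j^{Q,m}}_Q,\qquad\|\Phi_j\|_{1/t_I}\lc\|f\|_p\prod_{i\in I}\|h_i\|_{q_i}.
\end{equation}
So far we have used only the proper subsets of $I$. Since $I$ itself is subcritical, Lemma \ref{l:index}(iii) provides $t>t_I$ with $\gamma(t)<|I|$. Then $\sum_m2^{-m|I|}\Gamma_m(t)<\infty$. By \eqref{e:step} we may take $H_I=\sum_jM^w_{1/t}\Phi_j$.
\end{proof}

Now assume the conditions in Theorem \ref{t:main}(i). Let $g_i$ be given by Lemma \ref{l:self}, and take $h_i=g_i$. By Lemma \ref{l:chain},
\[
\NN_I\lc\sum_{I'\subset I}H_{I'}\prod_{i\in I\setminus I'}g_i.
\]
Thus $\|\NN_I\|_{1/t_I}\lc\|f\|_p\prod_{i\in I}\|\nabla A_i\|_{q_i}$, and Proposition \ref{p:basic} gives \eqref{e:strong}.

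\subsection{Case: critical sets and $q_i=1$ are allowed}\label{s:weak}

Here we assume that $w\in\mathcal W$ and that every set is subcritical or critical. Let $X_i=L^{D,1}(w)$ if there is a critical set and $q_i=D$. Otherwise let $X_i=L^{q_i}(w)$. By Lemma \ref{l:crit}, a Lorentz space occurs exactly when at least two sets are critical.

\begin{prop}\label{p:local}
For all $I$, all cubes $Q$ and all $h_i\geq0$,
\[
\Lambda_I(Q)\lc w(Q)^{-t_I}\|f\chi_Q\|_p\prod_{i\in I}\|h_i\|_{X_i}.
\]
\end{prop}

\begin{proof}
We may assume that $f=f\chi_Q$. If all subsets of $I$ are subcritical, the claim follows from Proposition \ref{p:sub}. So suppose that there is a critical set. Then $\Delta_m\approx2^{mD}$, and $J$ is the smallest critical set.

For $i\notin J$ we have $P_Qh_i\lc w(Q)^{-1/q_i}\|h_i\|_{X_i}$. If $q_i>D$, this follows from \eqref{e:step}. If $q_i=D$, let $h_i^*$ be the decreasing rearrangement of $h_i$ with respect to $w$. Then
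\[
P_Qh_i\le\sum_m2^{-m}h_i^*\big(c2^{-mD}w(Q)\big)\lc w(Q)^{-1/D}\|h_i\|_{D,1}.
\]
This reduces the proof to $I\subset J$, and hence to $I=J$.

If $J=\emptyset$, the claim is the $\A_1$ condition. Otherwise \eqref{e:ind} holds for $I=J$. Put $k=|J|$ and $t=t_J$, so that $t\geq1$ and $d+k=Dt$. For $\Phi\geq0$,
\[
\sum_m2^{-mk}\av{\Phi^{Q,m}}_Q=\int_0^\infty\sum_{R\in\D(Q):\,\inf_R\Phi>\lam}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{d+k}d\lam.
\]
As $k\geq1$, the inner sum is at most twice the sum over its maximal cubes. These are disjoint subsets of $\{\Phi>\lam\}$, and $(\ell(R)/\ell(Q))^{Dt}\lc(w(R)/w(Q))^t$. Using $t\geq1$ twice, we bound the integral by a constant times
\[
w(Q)^{-t}\sum_{l\in\Z}2^lw(\{\Phi>2^l\})^t\le w(Q)^{-t}\Big(\sum_{l\in\Z}2^{l/t}w(\{\Phi>2^l\})\Big)^t\lc w(Q)^{-t}\|\Phi\|_{1/t}.
\]
Inserting this in \eqref{e:ind} finishes the proof.
\end{proof}

\begin{prop}\label{p:weak}
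We have $\|\C_*[\nabla\vec A,f]\|_{r,\infty}\lc\|f\|_p\prod_{i=1}^n\|\nabla A_i\|_{X_i}$.
\end{prop}

\begin{proof}
Let $g_i$ be given by Lemma \ref{l:self}. We construct functions $S_i$ with $\|S_i\|_{q_i,\infty}\lc\|\nabla A_i\|_{X_i}$ and the following property. For each cube $Q$, with centre $x$, there is $h_i\geq0$ such that
\begin{equation}\label{e:major}
|A_i-A_i(x)|\lc\ell(Q)P_Qh_i\ \text{ on }\tfrac12Q,\qquad\|h_i\|_{X_i}\lc w(Q)^{1/q_i}S_i(x).
\end{equation}
Proposition \ref{p:local} then gives $\NN_I\lc M^w_pf\prod_{i\in I}S_i$. The result follows from H\"older's inequality for weak spaces and Proposition \ref{p:basic}.

If $q_i>1$, Lemma \ref{l:chain} allows us to take
\[
h_i=(g_i+g_i(x))\chi_Q,\qquad S_i(x)=g_i(x)+\sup_{R\ni x}w(R)^{-1/q_i}\|g_i\chi_R\|_{X_i}.
\]
The bound for $S_i$ is trivial if $q_i=\infty$. Otherwise it follows from Lemma \ref{l:self} and Vitali's lemma, because $\sum_R\|g_i\chi_R\|_{X_i}^{q_i}\le\|g_i\|_{X_i}^{q_i}$ for disjoint cubes $R$. For $X_i=L^{D,1}(w)$, the last inequality is Minkowski's inequality applied to $\|g\|_{D,1}=c\int_0^\infty w(\{g>\lam\})^{1/D}d\lam$; compare \cite{Ste81}.

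If $q_i=1$, choose $0<s<1$ with $\Delta_1^{1/s-1}<2$. By \eqref{e:step},
\[
\av{g_i^{Q,m}}^w_{1,Q}\le\big(\sup g_i^{Q,m}\big)^{1-s}\big(\av{g_i}^w_{s,Q}\big)^s\le\Delta_m^{1/s-1}\av{g_i}^w_{s,Q}.
\]
Hence $\av{P_Qg_i}^w_{1,Q}\lc M^w_sg_i(x)$. Let $u=\phi|A_i-A_i(x)|$, where $\chi_{\frac12Q}\le\phi\le\chi_Q$ and $|\nabla\phi|\lc1/\ell(Q)$. Lemma \ref{l:chain} gives
\[
\|\nabla u\|_1\lc w(Q)S_i(x),\qquad S_i=M^w_1(\nabla A_i)+g_i+M^w_sg_i,
\]
and $\|S_i\|_{1,\infty}\lc\|\nabla A_i\|_1$. Lemma \ref{l:box}, applied to $u$, yields \eqref{e:major}.
\end{proof}

This completes the proof of the positive assertions of Theorem \ref{t:main}.

\subsection{Necessity}\label{s:nec}

Fix a large constant $L\geq100\sqrt d$, and write $Q^\pm=Q\pm L\ell(Q)e$. By \eqref{e:reg} and \eqref{e:nondeg}, we can choose $L$ so that
\[
|K(x-y)-K(\pm L\ell(Q)e)|\le\tfrac12|K(\pm L\ell(Q)e)|\qquad(x\in3Q^\pm,\ y\in Q).
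\]
Suppose that $x\in3Q^\pm$, that $f$ vanishes outside $Q$, and that $f(y)\prod_i(A_i(x)-A_i(y))$ is real and does not change sign in $y$. Then
\begin{equation}\label{e:lower}
|\C_\eps[\nabla\vec A,f](x)|\gc\ell(Q)^{-d-n}\int_Q|f(y)|\prod_{i=1}^n|A_i(x)-A_i(y)|dy\qquad(\eps\le\ell(Q)).
\end{equation}
Our test functions are built from $\phi_Q=\dist(\cdot,Q^c)$. Note that $|\nabla\phi_Q|\le\chi_Q$ almost everywhere, and that $\phi_{3Q}\geq\ell(Q)$ on $Q$.

Assume \eqref{e:weak}. For finitely many functions $f_j$ and any $\eps>0$, we then have
\begin{equation}\label{e:square}
\Big\|\Big(\sum_j|\C_\eps[\nabla\vec A,f_j]|^2\Big)^{1/2}\Big\|_{r,\infty}\lc\Big\|\sum_j|f_j|\Big\|_p\prod_{i=1}^n\|\nabla A_i\|_{q_i}.
\end{equation}
Indeed, by the Paley--Zygmund inequality, random signs satisfy $|\sum\pm z_j|\geq\frac12(\sum|z_j|^2)^{1/2}$ with probability bounded below. Apply \eqref{e:weak} to $\sum\pm f_j$ and average the distribution functions. In the same way, \eqref{e:strong} implies \eqref{e:square} with $\|\cdot\|_r$ on the left. Below, $\eps$ is always smaller than the sides of the finitely many cubes in use.

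\subsubsection*{Step 1: Doubling and a testing inequality}
Take $A_i=\phi_Q$ and $f=\chi_Q$. Then \eqref{e:lower} gives $w(3Q^\pm)\lc w(Q)$. Applying this also to $Q^+$, we get $w(3Q)\lc w(Q^+)\lc w(Q)$. So $w$ is doubling.

Next let $f\geq0$ and $0\le u_i\in\Lip$, $i\in I$, vanish outside $Q$. Take $A_i=u_i$ for $i\in I$ and $A_i=\phi_{3Q}$ for $i\notin I$. Evaluating on $Q^+$, we get
\begin{equation}\label{e:test}
\ell(Q)^{-|I|}\Big\langle f\prod_{i\in I}u_i\Big\rangle_Q\lc w(Q)^{-t_I}\|f\|_p\prod_{i\in I}\|\nabla u_i\|_{q_i}.
\end{equation}
For $I=\emptyset$ and $p<\infty$, this says that $w\in\A_p$.

\subsubsection*{Step 2: The condition $\A_\infty$ when $p=\infty$}
Let $E\subset Q$ with $|E|\le2^{-(d+1)N}|Q|$. For $1\le k\le N$, let $\mathcal S_k$ consist of the maximal cubes $R\in\D(Q)$ with $|E\cap R|>2^{-(d+1)k}|R|$. For $R\in\mathcal S_k$ we have $|E\cap R|\le2^{d-(d+1)k}|R|$. So, if $k\geq2$, the cubes of $\mathcal S_{k-1}$ occupy at most half of $R$. Hence the cubes of $\bigcup_k\mathcal S_k$ have pairwise disjoint subsets of at least half their measure. Almost every point of $E$ lies in $N$ of these cubes.

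Let $\mathcal S$ be a finite subfamily. For $R\in\mathcal S$, let $\nu_R$ be the sum of $\chi_{P^-}$ over all $P\in\mathcal S$ with $\ell(P)\le\ell(R)$. If such a $P^-$ meets $R^-$, then $P\subset4LR$. Hence $\int_{R^-}\nu_R\lc|R|$. For a large constant $C_0$, the set $F_R=\{y\in R^-:\nu_R(y)\le C_0\}$ therefore has measure at least $|R|/2$. By considering a largest $R$ with $y\in F_R$, we see that $\sum_R\chi_{F_R}(y)\le C_0$.

Let $x_Q$ be the centre of $Q$. Choose $A_i(x)=(x-x_Q)\cdot e$ on $4LQ$, with $|\nabla A_i|\lc\chi_{8LQ}$. By \eqref{e:lower}, $|\C_\eps[\nabla\vec A,\chi_{F_R}]|\gc1$ on $R$. Apply \eqref{e:square} and let $\mathcal S$ increase. This gives $N^{1/2}w(E)^{1/r}\lc w(Q)^{1/r}$. For a large fixed $N$ we get $w(E)\le w(Q)/2$. This is one of the standard characterizations of $\A_\infty$ \cite[Theorem 7.3.3]{Gra249}.

\subsubsection*{Step 3: The conditions $\LL_{q_i}$}
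By symmetry it suffices to treat $q=q_1<\infty$. Let $A\in\Lip$ and $\lam>0$. Call a cube $R$ good if, for some constant $b_R$,
\[
|\{y\in R:|A(y)-b_R|>\lam\ell(R)\}|\le2^{-d-2}|R|.
\]
Otherwise call it bad. Let $G$ be the union of the interiors of $2R$ over all bad $R$. If $R$ and $R'\in\D_1(R)$ are good, their exceptional sets do not cover $R'$, so $|b_R-b_{R'}|\le2\lam\ell(R)$. If $x\notin G$, then all cubes containing $x$ are good, and $b_R\to A(x)$ as they shrink. Telescoping gives $|A(x)-b_R|\le4\lam\ell(R)$ for every $R\ni x$. Thus $A$ is $C\lam$-Lipschitz outside $G$.

It remains to show that $w(G)\lc\lam^{-q}\|\nabla A\|_q^q$. By inner regularity, Vitali's lemma and doubling, it suffices to prove this bound for $\Sigma=\sum w(R)$, where $R$ runs through finitely many bad cubes with $4LR$ disjoint.

We use the median method (compare \cite{LOR19}). For each $R$ let $b$ be a median of $A$ on $R^+$ with respect to $w$. For one choice of sign, the set $F_R=\{y\in R:\pm(A(y)-b)>\lam\ell(R)\}$ has measure $\gc|R|$. With the same sign put $V_R=\{x\in R^+:\pm(A(x)-b)\le0\}$. Then $w(V_R)\gc w(R)$. Take $A_1=A$, and $A_i=\sum_R\phi_{3R}$ for $i\geq2$. By \eqref{e:lower}, $|\C_\eps[\nabla\vec A,\chi_{F_R}]|\gc\lam$ on $V_R$. The sets $V_R$ are disjoint, so \eqref{e:square} gives
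\[
\lam\Sigma^{1/r}\lc\|\nabla A\|_q\Sigma^{1/r-1/q}.
\]
This is the required bound. We have shown that $w\in\mathcal W$.

\subsubsection*{Step 4: Every set is subcritical or critical}
For $I=\emptyset$ this follows from $w\in\A_p$ and Lemma \ref{l:index}(iv). It is trivial if $t_I=0$. So let $k=|I|\geq1$ and $t=t_I>0$.

Take a cube $Q$ and generations $m_1,\dots,m_N$. Let $h_j$ be a maximizer in Lemma \ref{l:index}(i) for $m=m_j$. With the convention $0^0=1$, put
\[
f=\chi_Q\max_jh_j^{1/p},\qquad u_i=\max_j\max_{R\in\D_{m_j}(Q)}(h_j|_R)^{1/q_i}\phi_{3R}.
\]
Then $\|f\|_p\le(Nw(Q))^{1/p}$, and $\|\nabla u_i\|_{q_i}\lc(Nw(Q))^{1/q_i}$ by doubling. Inequality \eqref{e:test} on $3Q$ gives
\begin{equation}\label{e:multi}
\big\langle\max_jF_j\big\rangle_Q\lc N^t,\qquad F_j=2^{-m_jk}h_j^t.
\end{equation}
The case $N=1$ shows that $\Gamma_m(t)\le C2^{mk}$.

Suppose that $I$ is not subcritical. Then $\Gamma_m(t)\geq2^{mk}$ by Lemma \ref{l:index}(ii), and we only need to prove that $t\geq1$. Given $m_1<\dots<m_N$, choose $Q$ with $\Gamma_{m_N}(t;Q)\geq2^{m_Nk-1}$. By Lemma \ref{l:index}(ii),
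\[
\av{F_j}_Q=2^{-m_jk}\Gamma_{m_j}(t;Q)\geq\frac{2^{(m_N-m_j)k-1}}{\Gamma_{m_N-m_j}(t)}\geq4c,\qquad c=\frac1{8C}.
\]
Also $F_j\le\Delta_{m_j}^t$, and the set $U_j=\{x\in Q:F_j(x)>c\}$ satisfies $w(U_j)\le(c2^{m_jk})^{-1/t}w(Q)$. Since $w\in\A_\infty$, it follows that $|U_j|\le\eta(m_j)|Q|$, where $\eta(m)\to0$ independently of $Q$. We may therefore choose the $m_j$ at the outset so that $\Delta_{m_j}^t\sum_{l>j}\eta(m_l)\le c$ for all $j$. Then the integral of $F_j$ over $U_j\setminus\bigcup_{l>j}U_l$ is at least $2c|Q|$. These sets are disjoint, so \eqref{e:multi} gives $N\lc N^t$ for all $N$. Hence $t\geq1$.

\subsubsection*{Step 5: At most one set is critical}
Suppose that there is a critical set, so that $\Delta_m\approx2^{mD}$. Given $N$, choose cubes $R_N$ and $R_0\in\D_N(R_N)$ with $w(R_N)\gc2^{ND}w(R_0)$. Let $R_0\subset R_1\subset\dots\subset R_N$ be the intermediate dyadic cubes, with sides $\ell_j=2^j\ell_0$. The upper bounds for $\Delta_j$ and $\Delta_{N-j}$ give
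\begin{equation}\label{e:tower}
w(R_j)\approx2^{jD}w(R_0)\qquad(0\le j\le N).
\end{equation}

If two sets are critical, then by Lemma \ref{l:crit} there is an index $l\notin J$ with $q_l=D$ such that $I=J\cup\{l\}$ is critical. Apply \eqref{e:test} on $3R_N$ with
\[
f=\chi_{R_0},\qquad u_i=\phi_{3R_0}\quad(i\in J),\qquad u_l=\sum_{j=1}^N2^{-j}\phi_{3R_j}.
\]
On $R_0$ we have $u_l\geq N\ell_0$. Moreover $|\nabla u_l|\le2\max_j2^{-j}\chi_{3R_j}$, so \eqref{e:tower} gives $\|\nabla u_l\|_{D,s}\lc N^{1/s}w(R_0)^{1/D}$. With $s=D$ we obtain
\[
2^{-N(d+|I|)}N\lc2^{-NDt_I}N^{1/s}.
\]
This is impossible for large $N$, since $Dt_I=d+|I|$ and $s>1$. Part (ii) is proved.

Under the hypotheses of (iii), a Lorentz version of \eqref{e:weak} implies the corresponding version of \eqref{e:test}, by the same test functions. The last computation then rules out every $s>1$. This proves (iii).

\subsubsection*{Step 6: The strong type excludes critical sets}
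Assume \eqref{e:strong}, and suppose that $I$ is critical. Take the cubes in \eqref{e:tower}. The cubes $3R_j^+$, $1\le j\le N$, are disjoint from each other and from $3R_0$. Put
\[
f=\chi_{R_0},\qquad A_i=\phi_{3R_0}\quad(i\in I),\qquad A_i=\sum_{j=1}^Nw(R_j)^{-1/q_i}\phi_{3R_j^+}\quad(i\notin I).
\]
By \eqref{e:lower} and \eqref{e:tower}, on $R_j^+$ we have
\[
\C_*[\nabla\vec A,f]\gc2^{-j(d+|I|)}w(R_j)^{t_I-1/r}\approx w(R_0)^{t_I}w(R_j)^{-1/r}.
\]
So the left side of \eqref{e:strong} is $\gc w(R_0)^{t_I}N^{1/r}$. The right side is $\lc w(R_0)^{t_I}N^{1/r-t_I}$, a contradiction for large $N$.

\subsubsection*{Step 7: The strong type excludes $q_i=1$}
Assume \eqref{e:strong} with $q_1=1$. After a translation, $0$ is a Lebesgue point of $w$ with $0<w(0)<\infty$. For $1\le j\le N$, let $\mathcal R_j$ consist of $\approx2^{j(d-1)}$ disjoint cubes of side $2^{-j}$ in $\{|x|<L\}$, with centres on the hyperplane $x\cdot e=-L2^{-j-1}$. All these cubes $R$ are pairwise disjoint, and so are the cubes $R^+$. Fix $\phi\in C_c^\infty$ equal to $1$ on $\{|x|<2L\}$, and put
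\[
A_1=\phi\min\{1,2^N(x\cdot e)_+\},\qquad A_i=\max_j\max_{R\in\mathcal R_j}2^{j/q_i}\phi_{3R}\quad(i\geq2).
\]
For $R\in\mathcal R_j$ let $f_R=2^{j/p}\chi_R$. By \eqref{e:lower}, $|\C_\eps[\nabla\vec A,f_R]|\gc2^{j/r}$ on $R^+$.

This lower bound persists, on the dilated cubes, for the functions $\rho A_i(\cdot/\rho)$ and $f_R(\cdot/\rho)$. Insert these in the strong form of \eqref{e:square}, and let $\rho\to0$ with $N$ fixed. Since $\rho^{-d}\int h(x/\rho)w(x)dx\to w(0)\int h$ for bounded compactly supported $h$, we obtain
\[
N^{1/r}\approx\Big\|\sum_j\sum_{R\in\mathcal R_j}2^{j/r}\chi_{R^+}\Big\|_{L^r(dx)}\lc\Big\|\sum_Rf_R\Big\|_{L^p(dx)}\prod_{i=1}^n\|\nabla A_i\|_{L^{q_i}(dx)}\lc N^{1/r-1}.
\]
Here we used $\|\nabla A_1\|_{L^1(dx)}\lc1$. This contradiction completes the proof of Theorem \ref{t:main}.\qed

\subsection{Power weights and Muckenhoupt classes}\label{s:cor}

We now prove Corollary \ref{c:main}. Observe that
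\begin{equation}\label{e:psi}
\Psi(\theta)=\max_I\big(\theta t_I-|I|/d\big).
\end{equation}

We start with (ii). The weight $w=|x|^\alpha$ belongs to every $\LL_q$. For $\alpha\le0$ this holds because $w\in\A_1$. For $\alpha>0$ we use the theorem of Bj\"orn \cite{Bjo01} that $v^{1-1/d}$ is doubling and supports a $(1,1)$-Poincar\'e inequality whenever $v$ is a strong $\A_\infty$ weight. It applies to $v=|x|^a$, $a>0$, which is a multiple of the Jacobian of the quasiconformal map $x|x|^{a/d}$; see \cite{DS90}.

If $x_Q$ is the centre of $Q$, then $w(Q)\approx\ell(Q)^d(\ell(Q)+|x_Q|)^\alpha$. Hence $\Delta_m\approx2^{mD}$ with $D=d+\alpha_+$. Also $w\in\A_\theta$ for all $\theta>D/d$, so Lemma \ref{l:index} gives $\gamma(t)=(Dt-d)_+$. Every $\A_1$ weight has the same properties with $D=d$.

Provided that $w\in\A_p$, it follows that $I$ is subcritical exactly when $\sigma(I)<d$. It is critical exactly when $\sigma(I)=d$ and $t_I=(d+|I|)/D\geq1$, and the last inequality means that $\alpha\le|I|$. Moreover $\max_I\sigma(I)=d\Psi(D/d)$. In each range listed in (ii) we do have $w\in\A_p$: either $D/p<d$, or $J=\emptyset$ and $\alpha\le0$. So (ii) follows from Theorem \ref{t:main} and Lemma \ref{l:crit}.

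Next assume the conditions in (i), and let $w\in\A_\theta$. Then $\theta\le\min\{p,q_1,\dots,q_n\}$, so $w\in\mathcal W$. Furthermore $w\in\A_{\theta'}$ for some $\theta'\geq1$ with $\Psi(\theta')<1$. This is clear for $\theta=1$. For $\theta>1$, take $\theta'<\theta$ and use the convexity of $\Psi$. By Lemma \ref{l:index}(iv) and \eqref{e:psi}, all sets are subcritical, and \eqref{e:strong} follows.

Conversely, suppose that \eqref{e:strong} holds for all $w\in\A_\theta$. Applying (ii) to $w=1$ and to $|x|^\alpha$ with $0<\alpha<d(\theta-1)$, we get $q_i>1$, $\Psi(1)<1$ and $\Psi(\theta)\le1$. For $1<q<\infty$, the weight $w=|x_1|^{q-1}$ lies in $\A_\theta$ for every $\theta>q$. So the remaining condition $\theta\le q_i$ follows once we show that $w\notin\LL_q$.

For $0<\rho<1/4$ put
\[
\psi(s)=\Big(1-\frac{|\log(s/\rho)|}{\log(1/\rho)}\Big)_+\quad(s>0),\qquad\psi(s)=0\quad(s\le0).
\]
Let $A(x_1,x')=\psi(x_1)\phi(x')$, where $\phi\in C_c^\infty(\R^{d-1})$ equals $1$ on the unit ball. We have $\int_0^\infty|\psi'|^qs^{q-1}ds=2(\log(1/\rho))^{1-q}$. Also $\psi\le\chi_{[0,1]}$, and $\psi\to0$ pointwise as $\rho\to0$. Hence $\|\nabla A\|_q\to0$. Now suppose that $A$ is $\lam$-Lipschitz outside $G$, with $\lam=1/(10\rho)$. Since $\psi\geq1/2$ on $[\rho,2\rho]$, the set $G$ contains $(s,x')$ or $(-s,x')$ whenever $\rho<s<2\rho$ and $|x'|<1$. Thus $\lam^qw(G)\gc1$, and $w\notin\LL_q$.\qed

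\begin{remark}
For the last weight, with $n=1$, $p=\infty$ and $q_1=q$, we have $w\in\A_\infty$ and $\gamma(1/q)=0$. All sets are subcritical, and yet \eqref{e:weak} fails. So $\LL_{q_i}$ does not follow from the other conditions in Theorem \ref{t:main}.
\end{remark}

\end{document}
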